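\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{cartan}{Cartan's theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\T}{\mathsf T}

\title[Isoparametric hypersurfaces via slices]{Isoparametric hypersurfaces of $\HH^m\times\HH^n$:\\ a short proof by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Li--Tan--Yao classification of isoparametric hypersurfaces of $\HH^m\times\HH^n$. We show that the slices of a non-product example are spheres or horospheres, and read off the classification from their centres. The only result on isoparametric hypersurfaces that we quote is Cartan's 1938 theorem in $\HH^k$. In particular, we do not assume the constant angle theorem. The proof covers all $m,n\ge2$.
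\end{abstract}

\maketitle

\section{Introduction}

A hypersurface is \emph{isoparametric} if, locally, it and its nearby parallel hypersurfaces have constant mean curvature. Equivalently, its local signed distance function $u$ satisfies $\Delta u=h(u)$ for some function $h$. This includes the regular level sets of any function $G$ for which $|\nabla G|^2$ and $\Delta G$ are functions of $G$. Completeness is not assumed.

We use the hyperboloid model $\HH^k\subset\R^{1,k}$ of curvature $-1$. A \emph{Busemann function} is a function $\beta(x)=\log(-\ip x\xi)$, with $\xi$ a future null vector. It satisfies
\[
\nabla\beta=x+\xi/\ip x\xi,\qquad |\nabla\beta|=1,\qquad \Delta\beta=k-1 .
\]

\begin{theorem}
Let $m,n\ge2$. Up to an ambient isometry, a connected isoparametric hypersurface $M$ of $\HH^m\times\HH^n$ is an open part of one of the following:
\begin{enumerate}
\item[(I)] $\Sigma\times\HH^n$, where $\Sigma\subset\HH^m$ has constant principal curvatures;
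\item[(II)] $\HH^m\times\Sigma$, where $\Sigma\subset\HH^n$ has constant principal curvatures;
\item[(III)] $\{(x,y): a\beta_1(x)+b\beta_2(y)=0\}$;
\item[(IV)] $\{(x,y): a\beta_1(x)-b\beta_2(y)=0\}$;
\item[(V)] $\{(x,y):\ip xy=\tau\}$, where $m=n$ and $\tau<-1$.
\end{enumerate}
Here $\beta_1,\beta_2$ are Busemann functions, $a,b>0$ and $a^2+b^2=1$. Conversely, all these hypersurfaces are isoparametric, and are open parts of homogeneous hypersurfaces.
\end{theorem}

Types (III) and (IV) are swept out by the products of horospheres $\{\beta_1=-bt\}\times\{\beta_2=\pm at\}$, $t\in\R$. They are the hypersurfaces $M^C_{1,-1}$ and $M^C_{1,1}$ of \cite{LTY}, with $C=a^2-b^2$. Type (V) is their $M_\tau$.

\subsection*{Previous results}
The theorem is due to Gao, Ma and Yao \cite{GMY} for $m=n=2$, and to Li, Tan and Yao \cite{LTY} for $m\ge3$, $n\ge2$. The homogeneous hypersurfaces were classified by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Otero \cite{DDO}. De Lima and Pipoli \cite{dLP} proved that the normal of an isoparametric hypersurface makes a constant angle with the factors, and obtained a classification under additional hypotheses. Chen, Liu and Yang \cite{CLY} also prove the constant angle theorem. Their classification in products of space forms excludes the hypersurfaces considered here.

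To our knowledge, \cite{LTY} contains the only previous proof in general dimensions. It starts from the constant angle theorem and shows that $M$ has constant principal curvatures. It then classifies hypersurfaces with constant angle and constant principal curvatures. This last part \cite[\S\S4--6]{LTY} is the longest. It uses a family of Cartan-type formulas, a separate classification for two principal curvatures, a case analysis of multiplicities, a structure theorem of Carvalho and Tojeiro \cite{CT}, and the classification of totally geodesic submanifolds of the product.

\subsection*{What is new}
Our contribution is the proof. We study the \emph{slices}
\[
\{x:(x,y)\in M\}\subset\HH^m,\qquad \{y:(x,y)\in M\}\subset\HH^n .
\]
This gives the constant angle theorem in two paragraphs (Lemma~\ref{angle}). It also removes the need to classify hypersurfaces of the product with constant principal curvatures. The one delicate case is settled by the fact that a bounded polynomial is constant (Lemma~\ref{horo}). We make no computation with the Gauss or Codazzi equations, and no low dimension needs separate treatment.

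We keep three ideas from \cite[\S2.3 and \S7]{LTY}: a two-variable Jacobi determinant, its zero-free region, and its factorization. They are reproved in Lemmas~\ref{det}(ii) and~\ref{sep}. The use of Jacobi determinants to study the angle follows \cite{dLP,CLY}. Apart from basic Riemannian geometry, we quote only the following result \cite{Ca}; see also \cite[Chapter 3]{CR}.

\begin{cartan}
A connected hypersurface of $\HH^k$ is isoparametric if and only if its principal curvatures are constant. It is then an open part either of a complete totally umbilical hypersurface, or of a tube about a totally geodesic subspace with two distinct principal curvatures, whose product is $1$.
\end{cartan}

In particular:
\begin{enumerate}
\item[(C)] \emph{If the principal curvatures of a hypersurface of $\HH^k$ are constant and all have absolute value at least $1$, then they are all equal.}
\end{enumerate}

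\section{The Jacobi determinant and the angle}

We write vectors of $\R^{1,m}\oplus\R^{1,n}$ as $Y=Y_1+Y_2$, and points of $\HH^m\times\HH^n$ as $p=(x,y)=x+y$. The argument is local until the end of Section~\ref{end}. So let $M=u^{-1}(0)$ be connected, where $|\nabla u|=1$ and $\Delta u=h(u)$ on a small tubular neighbourhood $U$ of $M$. Put
\[
N=\nabla u,\qquad SY=\nabla_YN,\qquad a=|N_1|,\qquad b=|N_2| .
\]
The operator $S$ is the Hessian of $u$, so it is symmetric. We have $a^2+b^2=1$, and $a,b$ are constant along each normal geodesic. We define shape operators as the derivative of the unit normal, without a minus sign.

Where $ab\ne0$, put $\nu_1=N_1/a$, $\nu_2=N_2/b$ and $V=b\nu_1-a\nu_2$. Let $W_j$ be the orthogonal complement of $\nu_j$ in the tangent space of the $j$th factor, and let $W=W_1\oplus W_2$. Then $TM=W\oplus\R V$. The slices are level sets of $u(\cdot,y)$ and $u(x,\cdot)$, with tangent spaces $W_j$ and unit normals $\nu_j$. Hence the bilinear form $\ip{S\,\cdot}{\cdot}$ on $W$ has matrix
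\[
\begin{pmatrix}aA_1&B\\B^\T&bA_2\end{pmatrix},
\]
where \emph{$A_1$ and $A_2$ are the shape operators of the slices}. For $r,s\in\CC$ define
\[
J_p(r,s)=\begin{pmatrix}\cosh r\,I+\sinh r\,A_1&a^{-1}\sinh r\,B\\[2pt]
b^{-1}\sinh s\,B^\T&\cosh s\,I+\sinh s\,A_2\end{pmatrix},
\qquad D_p=\det J_p .
\]
The function $D_p$ is a Laurent polynomial in $e^r,e^s$, and
\begin{equation}\label{slice}
D_p(r,0)=\prod_\kappa(\cosh r+\kappa\sinh r),
\end{equation}
where $\kappa$ runs over the eigenvalues of $A_1$. The same holds for $D_p(0,s)$ and $A_2$. A factor with $\kappa=\pm1$ equals $e^{\pm r}$. Any other factor has zeros, namely the solutions of $e^{2r}=(\kappa-1)/(\kappa+1)$.

\begin{lemma}\label{det}
Let $p$ range over the points of $M$ where $ab\neq0$.
\begin{enumerate}
\item[(i)] The function $f(t)=D_p\bigl(a(p)t,b(p)t\bigr)$ does not depend on $p$.
\item[(ii)] If $\sin(2\IIm r)\sin(2\IIm s)>0$, then $D_p(r,s)\ne0$.
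\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\operatorname{div}N=h(u)$, the time-$t$ flow of $N$ has Jacobian $\exp\int_0^th$ at every point of $M$. Its differential sends $N$ to $N$, and sends $Y\in T_pM$ to the value of the Jacobi field with initial data $(Y,SY)$. The operator $R(\cdot,N)N$ is parallel along the normal geodesic and equals $-a^2$, $-b^2$, $0$ on $W_1$, $W_2$, $\R V$. So, in blocks,
\[
\exp\int_0^th=\det\Bigl[\operatorname{diag}(\cosh at,\cosh bt,1)+
\operatorname{diag}\Bigl(\frac{\sinh at}a,\frac{\sinh bt}b,t\Bigr)S|_{T_pM}\Bigr].
\]
By linearity in the last row, the right side is $D_p(at,bt)$ plus $t$ times a linear combination of exponentials. The functions $e^{\omega t}$ and $te^{\omega t}$, $\omega\in\R$, are linearly independent on every interval. Thus the left side determines $D_p(at,bt)$.

(ii) The hypothesis implies $\sinh r\sinh s\ne0$. If $J_p(r,s)z=0$ with $z\in W\otimes\CC$, then
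\[
a\coth r\,|z_1|^2+b\coth s\,|z_2|^2=-\bar z^{\T}Sz\in\R .
\]
But $\IIm\coth r=-\sin(2\IIm r)/(2|\sinh r|^2)$, so $\IIm\coth r$ and $\IIm\coth s$ are nonzero and have the same sign. Hence $z=0$.
\end{proof}

\begin{lemma}\label{angle}
The functions $a$ and $b$ are constant.
\end{lemma}

\begin{proof}
Otherwise there is a nonempty connected open set $\Omega\subset M$ on which $d(a^2)\neq0$, and hence $ab\neq0$. If $e^{\omega t}$ occurs in $f$, then $\omega\in\mathbb Za+\mathbb Zb$ at every point of $\Omega$. For $\omega\ne0$ this confines $(a,b)$ to countably many lines, and so to countably many points of the unit circle. That is impossible, because $a|_\Omega$ is an open map. Therefore $f\equiv f(0)=1$.

Where $a/b$ is irrational, distinct monomials of $D_p$ give distinct exponentials in $f$, so $D_p\equiv1$. Such points are dense in $\Omega$, so $D_p\equiv1$ for all $p\in\Omega$. By \eqref{slice}, all eigenvalues of $A_1$ are $\pm1$, and the two signs occur equally often. Since $m\geq 2$, the slices of $\Omega$ in $\HH^m$ contradict (C).
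\end{proof}

If $b=0$, then locally $u$ depends only on $x$, and Cartan's theorem gives type (I). Likewise $a=0$ gives type (II). \emph{From now on $a$ and $b$ are positive constants on $U$.}

Differentiating $|N_j|^2$ gives $S\nu_1=S\nu_2=0$, so $S$ takes values in $W$. As maps into Minkowski space, $\nu_1$ and $\nu_2$ have differentials
\begin{equation}\label{dnu}
d\nu_1(Y)=a^{-1}(SY)_1+\ip Y{\nu_1}x,\qquad
d\nu_2(Y)=b^{-1}(SY)_2+\ip Y{\nu_2}y .
\end{equation}

\begin{lemma}\label{sep}
For $p\in M$ put $g_p(\sigma)=D_p(b\sigma,-a\sigma)$. Then
\begin{equation}\label{factor}
D_p(r,s)=f(ar+bs)\,g_p(br-as)\qquad(r,s\in\CC).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dnu}, $\nabla_{\nu_j}\nu_k=0$ for $j,k\in\{1,2\}$. So $\nu_1$ and $\nu_2$ are commuting geodesic fields, with joint local flow
\[
\Phi_{r,s}(x,y)=(\cosh r\,x+\sinh r\,\nu_1,\ \cosh s\,y+\sinh s\,\nu_2).
\]
This flow preserves the fields $\nu_1,\nu_2$. The subspace $W=\{x,\nu_1,y,\nu_2\}^\perp$ is constant along its orbits, and by \eqref{dnu} the differential of $\Phi_{r,s}$ on $W$ is $J_p(r,s)$. Hence $D_p(r,s)$ is the Jacobian of $\Phi_{r,s}$ at $p$.

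Since $V$ is tangent to $M$, the point $p'=\Phi_{b\sigma,-a\sigma}(p)$ lies in $M$. For small real $t,\sigma$, the chain rule and Lemma~\ref{det}(i) give
\[
D_p(at+b\sigma,\,bt-a\sigma)=D_{p'}(at,bt)\,D_p(b\sigma,-a\sigma)=f(t)g_p(\sigma).
\]
The two outer expressions are entire in $(t,\sigma)$, and \eqref{factor} follows.
\end{proof}

\section{The factor $g_p$ has no zeros}

By \eqref{slice}, the zeros of $D_p$ control the principal curvatures of the slices. In \eqref{factor} only $g_p$ depends on $p$, so we want to show that it has no zeros. The case $a=b$ needs the following lemma. Its proof uses the classical hyperbolic Gauss map $x-\nu$ (see \cite{Ep}) in both factors at once.

\begin{lemma}\label{horo}
Suppose that $a=b$, and let $L=I-a^{-1}S$ on $W$. If $L$ is singular at $o\in M$, then $B=0$ at $o$.
\end{lemma}

\begin{proof}
The function $f(t)=\det(e^{at}I-\sinh(at)L)$ determines the characteristic polynomial of $L$. So $L$ has constant eigenvalues on $M$. Write $W=E\oplus F$ orthogonally, with $E=\ker L$ and $F=\operatorname{im}L$.

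The vectors $\ell_1=x-\nu_1$ and $\ell_2=y-\nu_2$ are null and orthogonal to $W$, and $\ip p{\ell_j}=\ip{\nu_j}{\ell_j}=-1$. Consider the map $\ell=\ell_1+\ell_2$ on $M$. By \eqref{dnu},
\begin{equation}\label{dl}
d\ell\bigl(Y+c(\nu_1-\nu_2)\bigr)=LY-c(\ell_1-\ell_2)\qquad(Y\in W,\ c\in\R).
\end{equation}
Thus $\ip p{d\ell}=0$, and $\ker d\ell=E$ has constant dimension. Near $o$, the map $\ell$ is therefore a submersion onto a submanifold $Z$, and $F_o\subset T_{\ell(o)}Z$.

\smallskip
\emph{Step 1: the fibre through $o$ is a piece of a paraboloid.}
Let $p$ lie in this fibre, on which $\ell_1$ and $\ell_2$ are constant. Both $p$ and $o$ are orthogonal to $T_{\ell(o)}Z$ and have product $-1$ with each $\ell_j$. Hence
\[
p-o\in(F_o+\R\ell_1+\R\ell_2)^\perp=E_o+\R\ell_1+\R\ell_2 .
\]
The equations $\ip xx=\ip yy=-1$ fix the coefficients of $\ell_1,\ell_2$:
\begin{equation}\label{par}
p=o+X+\tfrac12|X_1|^2\ell_1+\tfrac12|X_2|^2\ell_2,\qquad X\in E_o .
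\end{equation}
The fibre has dimension $\dim E_o$, so every small $X\in E_o$ occurs.

\smallskip
\emph{Step 2: the inverse of $L|_F$ is polynomial along the fibre.}
Fix $\zeta\in F_o$ and a curve $\gamma$ in $Z$ with $\gamma(0)=\ell(o)$ and $\gamma'(0)=\zeta$. Lift $\gamma$ to a curve in $M$ through the point $p$ of \eqref{par}. Write the initial velocity of the lift as $Y+c(\nu_1-\nu_2)$, with $Y\in W$ at $p$. Then $\zeta=L_pY-c(\ell_1-\ell_2)$ by \eqref{dl}. Pairing this with the first component of $p$ gives $c=\ip{X_1}{\zeta_1}$. So
\[
\zeta\longmapsto\hat\zeta:=L_pY=\zeta+\ip{X_1}{\zeta_1}(\ell_1-\ell_2)
\]
is a linear isometry of $F_o$ onto $F_p$. It follows that the quadratic form
\[
q_X(\zeta):=\ip{(L_p|_{F_p})^{-1}\hat\zeta}{\hat\zeta}=\ip Y{L_pY}
\]
on the fixed Euclidean space $F_o$ has eigenvalues independent of $X$.

Differentiating $\ip p{d\ell}=0$ along the lift gives
\[
0=\ip{Y+c(\nu_1-\nu_2)}\zeta+\ip p{\gamma''(0)}=q_X(\zeta)+2c^2+\ip p{\gamma''(0)} .
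\]
Each component $\gamma_j$ lies in a light cone, so $\ip{\ell_j}{\gamma''(0)}=-|\zeta_j|^2$. Substituting \eqref{par}, we obtain
\[
q_X(\zeta)=-\ip{o+X}{\gamma''(0)}+\tfrac12|X_1|^2|\zeta_1|^2+\tfrac12|X_2|^2|\zeta_2|^2-2\ip{X_1}{\zeta_1}^2 .
\]
The curve $\gamma$ does not depend on $X$. So, by polarization, the entries of $q_X$ in an orthonormal basis of $F_o$ are real polynomials in $X$. The sum of their squares is the sum of the squared eigenvalues. It is constant for small $X$, hence is a constant polynomial. The entries are therefore bounded polynomials, and so they are constant. In particular the part of degree two in $X$ vanishes:
\begin{equation}\label{key}
|X_1|^2|\zeta_1|^2+|X_2|^2|\zeta_2|^2=4\ip{X_1}{\zeta_1}^2\qquad(X\in E_o,\ \zeta\in F_o).
\end{equation}

\smallskip
\emph{Step 3: $E_o$ contains $W_1$ or $W_2$.}
Choose a unit vector $X\in E_o$ that maximizes $\theta=|X_1|^2$. By the Lagrange condition, $\zeta=X_1-\theta X=(1-\theta)X_1-\theta X_2$ is orthogonal to $E_o$, so it lies in $F_o$. For this pair, \eqref{key} reads
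\[
2\theta^2(1-\theta)^2=4\theta^2(1-\theta)^2 .
\]
Hence $X\in W_j$ for $j=1$ or $j=2$. For every $\zeta\in F_o$ we then have $\ip{X_1}{\zeta_1}=0$, and \eqref{key} gives $\zeta_j=0$. So $W_j\subset E_o$. Thus $S$ preserves $W_j$ at $o$, which means that $B=0$.
\end{proof}

\begin{lemma}\label{nozero}
For every $p\in M$, the function $g_p$ has no zeros in $\CC$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{factor}, $D_p$ vanishes on a complex line
\[
(r,s)=(r_0+at,\ s_0+bt),\qquad t\in\CC .
\]
Taking $t=i\theta$ in Lemma~\ref{det}(ii) gives
\[
\sin(2\IIm r_0+2a\theta)\,\sin(2\IIm s_0+2b\theta)\le0\qquad\text{for all }\theta\in\R .
\]
Each factor changes sign at each of its zeros, and the product never changes sign. So the two factors have the same zeros, which forces $a=b$.

Now let $t\to-\infty$ through real values. Then $(2e^r)^{m-1}(2e^s)^{n-1}D_p(r,s)\to\det L_p$, so $L_p$ is singular. By Lemma~\ref{horo}, $B=0$ at $p$, and so $D_p(r,s)=D_p(r,0)D_p(0,s)$. On our line this is a product of two entire functions of $t$, neither identically zero. This is a contradiction.
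\end{proof}

\section{Proof of the theorem}\label{end}

By \eqref{factor} and Lemma~\ref{nozero}, for every $p\in M$,
\begin{equation}\label{zeros}
D_p(r,s)=0\iff f(ar+bs)=0 .
\end{equation}

\subsection*{The slices are spheres or horospheres}
Let $\kappa\ne\pm1$ be an eigenvalue of $A_1$ at $p$, and choose $r_0$ with $e^{2r_0}=(\kappa-1)/(\kappa+1)$. Then $f(ar_0)=0$, by \eqref{slice} and \eqref{zeros}. Since $f$ has at most countably many zeros, the eigenvalues of $A_1$ lie in a fixed countable set. By continuity they are constant on $M$.

If $|\kappa|<1$, we can take $\IIm r_0=\pi/2$. Then \eqref{zeros} gives $D_p(r_0+ib\varepsilon,-ia\varepsilon)=0$. For small $\varepsilon>0$ this contradicts Lemma~\ref{det}(ii), because $\sin(\pi+2b\varepsilon)\sin(-2a\varepsilon)>0$. So every eigenvalue has $|\kappa|\ge1$. The same argument applies to $A_2$. By (C),
\[
A_1=\kappa_1I,\qquad A_2=\kappa_2I,\qquad\text{with constants }|\kappa_1|,|\kappa_2|\ge1 .
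\]
By \eqref{slice} and \eqref{zeros}, $|\kappa_1|=|\kappa_2|=1$ if $f$ has no zeros, and $|\kappa_1|,|\kappa_2|>1$ otherwise.

\subsection*{Horospheres}
Suppose that $f$ has no zeros. Taking a Schur complement gives
\[
D_p(r,s)=e^{(m-1)\kappa_1r+(n-1)\kappa_2s}\det(I-zB^\T B),\qquad
z=\frac{\sinh r\,\sinh s}{ab\,e^{\kappa_1r+\kappa_2s}} .
\]
Here $z$ takes every real value and $D_p$ has no zeros, so $B=0$. By \eqref{dnu}, the future null vector $\xi=x-\kappa_1\nu_1$ now satisfies
\[
d\xi(Y)=-\kappa_1\ip Y{\nu_1}\,\xi\qquad(Y\in TM).
\]
So its direction is constant on $M$. A Busemann function $\beta_1$ for this direction has $\nabla\beta_1=x-\xi=\kappa_1\nu_1$ along $M$. In the same way we find $\beta_2$ with $\nabla\beta_2=\kappa_2\nu_2$. The function $\kappa_1a\beta_1+\kappa_2b\beta_2$ has gradient $N$ along $M$, so it is constant on $M$. Absorbing the constant into $\beta_1$, we obtain type (III) or (IV).

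\subsection*{Spheres}
Suppose that $f$ has a zero, and write $\kappa_1=\coth\rho$ with $\rho\in\R\setminus\{0\}$. Put
\[
\phi=\cosh\rho\,x-\sinh\rho\,\nu_1\in\HH^m,\qquad
\eta=\cosh\rho\,\nu_1-\sinh\rho\,x\in T_\phi\HH^m .
\]
Then $|\eta|=1$ and $x=\cosh\rho\,\phi+\sinh\rho\,\eta$. By \eqref{dnu}, $d\phi$ vanishes on $W_1$, the vertical space of the submersion $M\to\HH^n$. So locally $\phi=\phi(y)$; it is the centre of the slice over $y$. For $Y\in TM$, \eqref{dnu} gives
\[
\ip{d\phi(Y_2)}\eta=\ip{Y_1}{\nu_1}=-\tfrac ba\ip{Y_2}{\nu_2},
\qquad\text{hence}\qquad |d\phi^\T\eta|=b/a .
\]
As $x$ moves in the slice over $y$, the vector $\eta$ fills an open subset of the unit sphere of $T_{\phi(y)}\HH^m$. A quadratic form is determined by its values on such a set. So $d\phi^\T$ is $b/a$ times a linear isometric embedding, and $m\le n$. Exchanging the factors gives $m=n$.

Thus $\phi$ is a local diffeomorphism that multiplies lengths by $b/a$. Both factors have curvature $-1$, so $a=b$, and $\phi$ extends to an isometry of $\HH^n$. Since $\ip x{\phi(y)}=-\cosh\rho$ on $M$, we obtain type (V).

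\subsection*{From local to global}
In (I) and (II) take $\Sigma$ connected and complete, as Cartan's theorem allows. Then every model (I)--(V) is a connected, closed, embedded, real-analytic hypersurface. Two such hypersurfaces that share an open piece coincide. We have shown that each point of $M$ has a neighbourhood contained in a congruent copy of a model. This copy is therefore unique and locally constant along $M$. Since $M$ is connected, it lies in a single copy.

\subsection*{The converse}
Types (I) and (II) are isoparametric and homogeneous by Cartan's theorem. The functions $a\beta_1\pm b\beta_2$ have unit gradient and constant Laplacian. Their level sets are homogeneous, because the isometries of $\HH^k$ that fix a point at infinity act transitively and change its Busemann functions by constants. Finally, $G=\ip xy$ satisfies $|\nabla G|^2=2(G^2-1)$ and $\Delta G=2nG$, and the diagonal action of $\operatorname{Isom}(\HH^n)$ is transitive on its level sets. \qed

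\begin{thebibliography}{9}

\bibitem{Ca} \'E. Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

\bibitem{CT} A. Carvalho and R. Tojeiro, \emph{On a class of hypersurfaces of a product of two space forms}, arXiv:2602.16087.

\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.

\bibitem{CLY} J. Chen, X. Liu and W. Yang, \emph{Isoparametric submanifolds in products of space forms}, arXiv:2609.37739.

\bibitem{dLP} R. F. de Lima and G. Pipoli, \emph{Isoparametric hypersurfaces in products of simply connected space forms}, arXiv:2511.12527.

\bibitem{DDO} J. C. D\'iaz-Ramos, M. Dom\'inguez-V\'azquez and T. Otero, \emph{Cohomogeneity one actions on symmetric spaces of noncompact type and higher rank}, Adv. Math. \textbf{428} (2023); arXiv:2202.05138.

\bibitem{Ep} C. L. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. \textbf{372} (1986), 96--135.

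\bibitem{GMY} D. Gao, H. Ma and Z. Yao, \emph{On hypersurfaces of $\HH^2\times\HH^2$}, Sci. China Math. \textbf{67} (2024), 339--366.

\bibitem{LTY} H. Li, R. Tan and Z. Yao, \emph{Complete classification of isoparametric hypersurfaces in $\HH^m\times\HH^n$}, arXiv:2609.34876.

\end{thebibliography}

\end{document}
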